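\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{Theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\def\F{\mathbb{F}}
\def\CFKi{CFK^{\infty}}
\def\varep{\varepsilon}
\newcommand{\at}[2]{\underset{(#2)}{x_{#1}}}

\title{A short proof that upsilon does not determine epsilon}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hom showed that a knot can have $\Upsilon_K(t)\equiv 0$ and $\varep(K)\neq 0$. We give a short proof, using the difference of the $(2,9)$-cable of the trefoil and the $(4,5)$-torus knot. The vanishing of $\Upsilon$ comes down to the fact that $(2,2)$ is the midpoint of $(1,3)$ and $(3,1)$, and $\varep$ is computed from its definition by taking the boundary of a chain with three terms.
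\end{abstract}

\maketitle

\section{Introduction}

The knot Floer complex $\CFKi(K)$ \cite{OSknots, R} gives rise to several refinements of the concordance invariant $\tau$ \cite{OS4ball}. Two of them are Hom's invariant $\varep(K)\in\{-1,0,1\}$ \cite{Homcables, Homsmooth} and the function $\Upsilon_K\colon[0,2]\to\mathbb{R}$ of Ozsv\'ath--Stipsicz--Szab\'o \cite{OSS}. Both vanish on slice knots. Hom \cite[Theorem 2]{Homnote} proved that there are knots on which $\Upsilon$ vanishes and $\varep$ does not. The purpose of this note is to give a simpler proof of her theorem, in the following form.

Write $T_{p,q}$ for the $(p,q)$-torus knot, $T_{2,3;2,q}$ for the $(2,q)$-cable of the right-handed trefoil (with longitudinal winding $2$), and $-K$ for the mirror of $K$ with its orientation reversed.

\begin{Theorem}\label{thm:main}
Let $K=T_{2,3;2,9}\,\#-T_{4,5}$. Then $\Upsilon_K(t)\equiv 0$ and $\varep(K)=1$. Moreover, $\Upsilon_{nK}(t)\equiv 0$ and $\varep(nK)\neq 0$ for every integer $n\neq 0$.
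\end{Theorem}

Hom's example is $T_{2,5}\,\#\,T_{2,3;2,5}\,\#-T_{4,5}$. Her proof uses a product formula for staircase complexes \cite[Lemma 3.1]{HHN} to find a summand of $\CFKi(T_{4,5}\,\#-T_{2,3;2,5})$. It then computes $\Upsilon$ from that summand, and finds $\varep$ by a comparison lemma for the auxiliary invariant $a_1$ \cite[Lemma 6.3]{Homsmooth}. Wang \cite{Wang} later produced infinitely many linearly independent examples, using the Feller--Krcatovich recursion for $\Upsilon$ of torus knots \cite{FK} and estimates in the ordered group defined by $\varep$. One can also detect $\varep\neq0$ with the homomorphisms $\varphi_j$ of Dai--Hom--Stoffregen--Truong \cite{DHST}, whose construction rests on a classification of complexes up to local equivalence.

The proof below needs none of these tools. Our knot is obtained from Hom's by replacing $T_{2,5}\,\#\,T_{2,3;2,5}$ with the single L-space knot $T_{2,3;2,9}$. As a result there are only two complexes to consider, and each is read off from an Alexander polynomial. We never have to change basis or split off a summand of $\CFKi(K)$, because three generators of the tensor product already verify the definition of $\varep(K)=1$.

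The underlying idea, that $\varep$ can distinguish one step of length two from two steps of length one when $\Upsilon$ cannot, is Hom's. Calculating $\varep$ inside a tensor product also goes back to \cite{Homsmooth, HHN}. That $\Upsilon$ of an L-space knot depends only on a convex hull was made explicit by Borodzik--Hedden \cite{BH}. Teragaito \cite{Teragaito} used this to find pairs of hyperbolic L-space knots with equal $\Upsilon$ and different Alexander polynomials, and Tange \cite{Tange} gave general formulas for $\Upsilon$ of L-space cables. What we add is the choice of this small pair as a replacement for Hom's example, together with the chain in Lemma \ref{lem:epsilon}.

\section{The example}

We work over $\F=\mathbb{Z}/2\mathbb{Z}$ and draw $\CFKi$ in the $(i,j)$-plane, as in \cite[Section 2]{Homsmooth}. For a complex $C$, the subquotient $C\{S\}$ is spanned over $\F$ by the $U$-translates of generators that lie in the region $S$. Its differential is obtained by discarding the terms outside $S$.

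We recall the standard description of the complex of an L-space knot $J$ (\cite{OSlens}; see \cite[Theorem 2.10]{OSS} and \cite[Remark 6.6]{Homsmooth}). The symmetrized Alexander polynomial has the form $\Delta_J(s)=\sum_{k=0}^{2m}(-1)^k s^{\alpha_k}$ with $\alpha_0>\dots>\alpha_{2m}$. Up to filtered homotopy equivalence, $\CFKi(J)$ is the \emph{staircase} with basis $e_0,\dots,e_{2m}$ over $\F[U,U^{-1}]$ and differential
\[
\partial e_k=e_{k-1}+e_{k+1}\quad (k \text{ odd}),\qquad\qquad \partial e_k=0\quad (k\text{ even}).
\]
The positions $(i_k,j_k)$ of the $e_k$ start at $(0,\alpha_0)$. The step from $e_{k-1}$ to $e_k$ has length $\alpha_{k-1}-\alpha_k$, and goes right for odd $k$ and down for even $k$. In these coordinates, \cite[Theorem 6.2]{OSS} reads
\begin{equation}\label{eq:upsilon}
\Upsilon_J(t)=-\min_{k\text{ even}}\big((2-t)\,i_k+t\,j_k\big).
\end{equation}

\begin{lemma}\label{lem:stairs}
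The complexes $\CFKi(T_{2,3;2,9})$ and $\CFKi(T_{4,5})$ are staircases, with generators $a_0,\dots,a_8$ and $b_0,\dots,b_6$ respectively, in the following positions.
\[
\setlength{\arraycolsep}{4pt}
\begin{array}{c|ccccccccc}
k&0&1&2&3&4&5&6&7&8\\ \hline
a_k&(0,6)&(1,6)&(1,3)&(2,3)&(2,2)&(3,2)&(3,1)&(6,1)&(6,0)\\
b_k&(0,6)&(1,6)&(1,3)&(3,3)&(3,1)&(6,1)&(6,0)&&
\end{array}
\]
\end{lemma}

\begin{proof}
Positive torus knots have positive lens space surgeries, so they are L-space knots. The $(p,q)$-cable of an L-space knot of genus $g$ is an L-space knot whenever $q/p\geq 2g-1$ \cite[Theorem 1.10]{Hedden}, and this covers $T_{2,3;2,9}$ since $9/2\geq1$. The table is now read off from
\begin{align*}
\Delta_{T_{2,3;2,9}}(s)&=\Delta_{T_{2,3}}(s^2)\,\Delta_{T_{2,9}}(s)=(s^2-1+s^{-2})(s^4-s^3+\dots+s^{-4})\\
&=s^6-s^5+s^2-s+1-s^{-1}+s^{-2}-s^{-5}+s^{-6},\\
\Delta_{T_{4,5}}(s)&=s^6-s^5+s^2-1+s^{-2}-s^{-5}+s^{-6}.\qedhere
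\end{align*}
\end{proof}

\begin{lemma}\label{lem:upsilon}
The knots $T_{2,3;2,9}$ and $T_{4,5}$ have the same $\Upsilon$.
\end{lemma}

\begin{proof}
The even generators for $T_{4,5}$ lie at $(0,6)$, $(1,3)$, $(3,1)$ and $(6,0)$. Those for $T_{2,3;2,9}$ lie at the same four points and at $(2,2)$. The extra point is the midpoint of $(1,3)$ and $(3,1)$, so it does not change the minimum of any linear function. Now apply \eqref{eq:upsilon}.
\end{proof}

We turn to $\varep$. Let $C=\CFKi(K)$ and $\tau=\tau(K)$, and consider the chain map
\[
F\colon C\{i=0\}\longrightarrow C\{\min(i,j-\tau)=0\}
\]
that kills the basis elements with $j<\tau$ and fixes the others. By definition, $\varep(K)=1$ exactly when $F$ induces the zero map on homology \cite[Definition 3.1]{Homsmooth}.

\begin{lemma}\label{lem:epsilon}
The knot $K=T_{2,3;2,9}\,\#-T_{4,5}$ has $\varep(K)=1$.
\end{lemma}

\begin{proof}
Connected sum corresponds to tensor product and mirroring to duality \cite[Theorem 7.1 and Section 3.5]{OSknots}, so we may take
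\[
C=\CFKi(T_{2,3;2,9})\otimes_{\F[U,U^{-1}]}\CFKi(T_{4,5})^*.
\]
This complex has basis $x_{kl}=a_k\otimes b_l^*$, and the position of $x_{kl}$ is that of $a_k$ minus that of $b_l$.

In a staircase, the vertical arrows pair $e_{2r-1}$ with $e_{2r}$, so the column $i=0$ is the direct sum of $\F e_0$ and an acyclic complex. Dualizing and tensoring shows that the homology of $C\{i=0\}$ is generated by $x_{00}$, and that $\tau(K)=6-6=0$. Since $x_{00}$ lies at $(0,0)$, it suffices to show that $x_{00}$ is a boundary in $C\{\min(i,j)=0\}$.

In the dual staircase, $\partial b_0^*=b_1^*$ and $\partial b_2^*=b_1^*+b_3^*$. The Leibniz rule gives the following identities in $C$, where each generator has its position written beneath it:
\begin{align*}
\partial\at{10}{1,0}&=\at{00}{0,0}+\at{11}{0,0}+\at{20}{1,-3},\\[3pt]
\partial\at{12}{0,3}&=\at{11}{0,0}+\at{22}{0,0}+\at{02}{-1,3}+\at{13}{-2,3},\\[3pt]
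\partial\at{32}{1,0}&=\at{22}{0,0}+\at{33}{-1,0}+\at{42}{1,-1}+\at{31}{1,-3}.
\end{align*}
The three generators on the left lie in $C\{\min(i,j)=0\}$, and every term with a negative coordinate is discarded there. In that complex, therefore,
\[
\partial(x_{10}+x_{12}+x_{32})=(x_{00}+x_{11})+(x_{11}+x_{22})+x_{22}=x_{00}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The invariant $\Upsilon$ is additive under connected sum and changes sign under mirroring \cite[Propositions 1.8 and 1.9]{OSS}. Hence Lemma \ref{lem:upsilon} gives $\Upsilon_{nK}(t)\equiv0$ for all $n$, while Lemma \ref{lem:epsilon} gives $\varep(K)=1$. Finally, $\varep(-J)=-\varep(J)$ for every knot $J$, and $\varep(J\#J')=\varep(J)$ whenever $\varep(J)=\varep(J')$ \cite[Proposition 3.6]{Homcables}. So $\varep(nK)$ is the sign of $n$.
\end{proof}

\begin{remark}
The two staircases agree for their first two steps, and their third steps have lengths $1$ and $2$. This difference puts $x_{33}$ at $(-1,0)$ rather than at the origin, which is why the telescoping sum in Lemma \ref{lem:epsilon} ends after three terms. The same short step creates the corner $(2,2)$, which $\Upsilon$ does not see.
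\end{remark}

\end{document}
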